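\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\ \ignorespaces}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Amod}{A\text{-mod}}
\newcommand{\Aalg}{A\text{-alg}}
\newcommand{\DDef}{\underline{\mathrm{Def}}}
\newcommand{\EExt}{\underline{\mathrm{Ext}}}
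\newcommand{\free}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\cre}{cr}

\title{Deformations of Modules Three Sections at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herr identified $\Ext^p_A(M,K)$, for modules in a ringed topos, with cohomology on a site of modules whose covers lift every finite set of sections. We determine what remains true when covers need only lift $n$ sections at a time. The comparison map is bijective for $p\le n-2$ and injective for $p=n-1$, and neither bound can be improved for any $n$. The same optimal range holds for Andr\'e--Quillen cohomology on the site of algebras. Consequently $p$-extensions form a $p$-gerbe once $n\ge p+2$ and in general no sooner, contrary to a speculation of Herr, and the deformation theory of modules needs exactly three sections. The proofs use functorial resolutions with $j+1$ variables in degree $j$, including one for the cotangent complex.
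\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a topos and $A'\to A$ a surjection of commutative rings in $E$ whose kernel $J$ has square zero. Given $A$-modules $M$, $K$ and a map $u:J\otimes M\to K$, a \emph{deformation} is an extension of $A'$-modules
\[0\to K\to M'\to M\to 0\]
on which $J$ acts through $u$. Illusie \cite[IV.3.1]{illusie} attaches to these data a class $u\smile\omega\in\Ext^2_A(M,K)$ that vanishes exactly when a deformation exists.

Herr \cite{herr} explains this class by putting a topology on the category $\Amod/M$ of modules over $M$. Write $h_K=\Hom_A(-,K)$. He proves that
\begin{itemize}
\item deformations form a gerbe $\DDef(-,u,K)$ banded by $h_K$;
\item the cohomology of $h_K$ is $\Ext^*_A(M,K)$;
\item the class of the gerbe is $-u\smile\omega$;
\item the low-degree exact sequence of the Leray spectral sequence for restriction of scalars along $A'\to A$ is isomorphic to Illusie's sequence
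\begin{equation}\label{illusieseq}
0\to\Ext^1_A(M,K)\to\Ext^1_{A'}(M,K)\to\Hom_A(J\otimes M,K)\to\Ext^2_A(M,K).
\end{equation}
\end{itemize}
These are Theorems 1.3, 1.5, 1.6 and 1.8 of \cite{herr}. His topology is the member $\tau_\infty$ of the following hierarchy, which he introduces in \cite[Remark 2.9]{herr}.

\begin{definition}[The Topology $\tau_n$]
Let $1\le n\le\infty$. A family $\{N_i\to N\}$ of modules or of algebras is an \emph{$n$-cover} if $\coprod_i N_i^k\to N^k$ is an epimorphism in $E$ for every finite $k$ with $0\le k\le n$. In other words, any $k$ sections of $N$ lift locally to one and the same $N_i$. The $n$-covers define the topology $\tau_n$. We write $H^p_n$ for the $\tau_n$-cohomology of the sheaf associated with a presheaf.
\end{definition}

\begin{question}
How large must $n$ be for $\tau_n$ to compute $\Ext^p$, and for the deformation theory above to work?
\end{question}

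In the same remark Herr asserts that extensions descend for $n=2$, and speculates that $2$-extensions form a $2$-gerbe for $n=3$. Both numbers turn out to be too small by one.

We treat algebras alongside modules. For an $A$-algebra $B$ and a $B$-module $K$, let $d_K=\Der_A(-,K)$ on $\Aalg/B$. Section \ref{topologies} constructs comparison maps
\[c_n^p:\Ext^p_A(M,K)\to H^p_n(\Amod/M,h_K),\qquad c_n^p:\Ext^p_B(\LL_{B/A},K)\to H^p_n(\Aalg/B,d_K).\]

\begin{theorem}\label{range}
In any ringed topos, for modules and for algebras, $c^p_n$ is bijective for $p\le n-2$ and injective for $p=n-1$.
\end{theorem}

The case $n=\infty$ is Herr's comparison theorem for modules, and that of Wise and Herr--Wise \cite{wise,herralg} for algebras. Our proof uses neither. Both bounds are optimal, already for ordinary rings.

\begin{theorem}\label{sharp}
Let $E=(Sets)$ and $n<\infty$.
\begin{enumerate}
\item For any ring $A$ with a maximal ideal $\mathfrak m$, the map $c_n^{n-1}$ is not surjective for $M=A^{n+1}$ and $K=A/\mathfrak m$.
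\item For any $p\ge n$ there are $A$, $M$ and $K$ for which $c^p_n$ is not injective.
\end{enumerate}
In both cases the map for the trivial square-zero algebra $B=A\oplus M$ fails in the same way.
\end{theorem}

For deformations the threshold is three sections. Below it, the gerbe can miss the obstruction altogether.

\begin{theorem}\label{deform}
For $n\ge3$, $\DDef(-,u,K)$ is a $\tau_n$-gerbe banded by $h_K$, with class $-c^2_n(u\smile\omega)$. Sequence \eqref{illusieseq} maps to the Leray sequence for $\tau_n$, bijectively on the first three groups and injectively on the fourth. The two sequences are isomorphic for $n\ge4$.
\end{theorem}

\begin{theorem}\label{twofails}
Let $E=(Sets)$. For $M=A^3$, $K=A/\mathfrak m$ and any $A'$ and $u$, $\DDef(-,u,K)$ is not a $\tau_2$-stack. Moreover, there are $A'\to A$, $M$, $K$ and $u$ for which no deformation exists although the $\tau_2$-stackification of $\DDef(-,u,K)$ has a global section.
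\end{theorem}

\begin{corollary}\label{higher}
The $p$-extensions $\EExt^p_A(-,K)$ form a $p$-gerbe for $\tau_n$ whenever $n\ge p+2$. If $E=(Sets)$ and $K=A/\mathfrak m$, they do not form a stack for any $n\le p+1$.
\end{corollary}

Theorem \ref{range} comes from two universal resolutions. We write $R\free S$ for the free $R$-module on $S$, and $R[S]$ for the free algebra.

\begin{theorem}\label{resolutions}
There are sets $I_j$, $I'_j$ and chain complexes, functorial in an abelian group $N$ and in a ring $C$, with terms
\[Q_j(N)=\bigoplus_{I_j}\Z\free{N^{j+1}},\qquad Q'_j(C)=\bigoplus_{I'_j}C\free{C^{j+1}}\qquad(j\ge0).\]
The first is a natural resolution of $N$. The second is joined to $\LL_{C/\Z}$ by natural quasi-isomorphisms of nonnegatively graded complexes of free $C$-modules.
\end{theorem}

The complex $Q$ is a resolution of Breen--Deligne type \cite[Appendix to Lecture IV]{scholze}, in which we control the exponents but do not ask that $I_j$ be finite. The closest earlier work on such control is by Djament and Touz\'e. Improving an exponential bound of Betley and Pirashvili \cite{bp}, they show that the $i$th homology of the monoid of $n\times n$ matrices, with polynomial coefficients of degree $d$, is stable for $n\ge d(i+2)$ \cite[Proposition 4]{dt}. For $d=1$ their range agrees with ours. So the existence of $Q$, and with it Theorem \ref{range} for modules when $E=(Sets)$, should in substance be credited to them. The cotangent complex requires a bound that is additive in $d$. We prove one in Proposition \ref{polynomial}, and it improves their stable range to $n\ge i+d+1$ (Appendix \ref{monoids}).

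The counterexamples use a complex of flags that goes back to Lusztig \cite{lusztig} and a space constructed by Aoki \cite{aoki}. The rings we construct for Theorem \ref{sharp}(2) and for the second half of Theorem \ref{twofails} are not noetherian, and we do not address whether noetherian examples exist. The role of a third section in descending associativity is already visible in \cite[\S7]{wise}.

Rings are commutative and unital unless we say otherwise. For a chain complex, $G[1]_j=G_{j-1}$. Simplicial abelian groups are identified with their chain complexes. Numbered references to \cite{herr} follow the version of December 2017.

\section{The Topologies on A-mod and A-alg}\label{topologies}

This section defines the comparison maps and reduces their study to \v Cech complexes.

The functor $N\mapsto N^k$ preserves fiber products, so $n$-covers are stable under base change and composition. The free objects on finitely many copies of $U$, with $U$ in a generating set of $E$, give a set of topological generators. A single map that is surjective on underlying sheaves is an $\infty$-cover. Every $\infty$-cover is an $n$-cover, which gives pullback maps $H^p_\infty\to H^p_n$.

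Let $K\to I^\bullet$ be an injective resolution, over $A$ in the case of modules and over $B$ in the case of algebras. Define a functor $G$ to chain complexes, and a presheaf $\FF$ of cochain complexes, by
\begin{equation}\label{defG}
G(N)=N\quad\text{or}\quad G(C)=\LL_{C/A}\otimes_CB,\qquad\quad \FF=\Hom^\bullet(G(-),I^\bullet).
\end{equation}
Here $\LL_{C/A}$ is the functorial complex of flat modules given by the standard resolution. It is the sheafification of $U\mapsto\LL_{C(U)/A(U)}$ \cite[II.1.2]{illusie}. The presheaf $H^0\FF$ is $h_K$ or $d_K$.

\begin{lemma}
For $q>0$, every section of $H^q\FF$ vanishes on an $\infty$-cover.
\end{lemma}

\begin{proof}
A cocycle $N\to I^q$ becomes a coboundary on $N\times_{I^q}I^{q-1}$, which surjects onto $N$. For algebras, first pull back to a free algebra $A[S]$ surjecting onto $C$. Its cotangent complex is the free module on $S$, so $H^q\FF(A[S])=H^q(S,K)$. A class in this group dies along some epimorphism $S'\to S$, and $A[S']\to A[S]$ is surjective.
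\end{proof}

Hence the $\tau_n$-sheafification $\FF^{sh}$ resolves that of $H^0\FF$. We define $c^p_n$ as the natural map $H^p(\FF(X))\to H^p_n(X,\FF^{sh})$ at the final object $X=M$ or $B$. It is the composite of $c^p_\infty$ with the pullback $H^p_\infty\to H^p_n$. For modules, $c_\infty$ is a map of $\delta$-functors in $K$ and is the identity in degree zero, so it is the map of \cite[Theorem 1.5]{herr}.

For a cover $\UU=\{X_i\to X\}$, let $\check C(\UU,\FF)$ be the total \v Cech complex, formed with all tuples of indices. Let $\check C^+(\UU,\FF)$ be its augmented version, with $\FF(X)$ in \v Cech degree $-1$.

\begin{lemma}\label{cartan}
Suppose $H^q\check C^+(\UU,\FF)=0$ for every $n$-cover $\UU$ and every $q\le n-2$. Then $c^p_n$ is bijective for $p\le n-2$ and injective for $p=n-1$.
\end{lemma}

\begin{proof}
Take a bounded below injective resolution $\FF^{sh}\to\mathcal I$, and let $\mathcal D$ be the cone of $\FF\to\mathcal I$ in presheaves. We must show that the presheaves $H^p\mathcal D$ vanish for $p\le n-2$.

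Since $\check C^+(\UU,\mathcal I)$ is acyclic, $H^q\check C^+(\UU,\mathcal D)=0$ for $q\le n-3$. Therefore $H^p\mathcal D(X)\to H^p\check C(\UU,\mathcal D)$ is injective for $p\le n-2$. We may assume by induction that $H^q\mathcal D=0$ for $q<p$. Then
\[H^p\check C(\UU,\mathcal D)=\check H^0(\UU,H^p\mathcal D)\subseteq\prod_iH^p\mathcal D(X_i).\]
So $H^p\mathcal D$ is a separated presheaf. Its sheafification is zero, and hence it is zero.
\end{proof}

\section{Cohomology on A-mod and A-alg}

We now deduce the comparison theorem from Theorem \ref{resolutions}, whose proof occupies the next section.

\begin{restated}{range}
In any ringed topos, for modules and for algebras, $c^p_n$ is bijective for $p\le n-2$ and injective for $p=n-1$.
\end{restated}

\begin{proof}
Fix an $n$-cover $\UU=\{X_i\to X\}$. For a functor $G$ to chain complexes of sheaves on $E$, let $\check C_+(G)$ be the total complex of
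\[\cdots\to\bigoplus_{i_0,i_1}G(X_{i_0}\times_XX_{i_1})\to\bigoplus_{i_0}G(X_{i_0})\to G(X),\]
with $G(X)$ in \v Cech degree $-1$. For $G$ as in \eqref{defG}, we have $\check C^+(\UU,\FF)=\Hom^\bullet(\check C_+(G),I^\bullet)$. By Lemma \ref{cartan} it suffices to prove
\begin{equation}\label{goal}
H_q\check C_+(G)=0\qquad\text{for }q\le n-2.
\end{equation}
This only concerns the underlying abelian sheaves.

For $k\le n$, the objects $\coprod(X_{i_0}\times_X\cdots\times_XX_{i_q})^k$ form the \v Cech nerve of the epimorphism $\coprod X_i^k\to X^k$ in $E$. Thus $\check C_+(\Z\free{(-)^k})$ is an exact, bounded below complex of flat abelian sheaves. It stays exact after tensoring with any fixed abelian sheaf. The case $k=0$ shows that $\check C_+$ of a constant functor is acyclic.

For modules, apply $Q$ to sections and sheafify. This replaces $G$ by a quasi-isomorphic functor whose term of degree $j$ is a sum of copies of $\Z\free{(-)^{j+1}}$.

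For algebras, we use the transitivity triangle
\[\LL_{A/\Z}\otimes_AB\to\LL_{C/\Z}\otimes_CB\to\LL_{C/A}\otimes_CB.\]
Up to natural quasi-isomorphisms, it is a short exact sequence of complexes functorial in $C$ \cite[II.2.1]{illusie}. Its first term is constant, so we may replace $G$ by the middle term. By Theorem \ref{resolutions}, sheafified and tensored with $B$, we may replace that in turn by a functor whose term of degree $j$ is a sum of copies of $B\free{(-)^{j+1}}$.

In either case, the terms of degree $j\le n-1$ contribute an acyclic subcomplex of $\check C_+$. The quotient lies in total degrees $\ge n-1$. This proves \eqref{goal}.
\end{proof}

\section{Resolutions in Few Variables}

This section proves Theorem \ref{resolutions}. No topos appears in it. We work with a category $\mathcal T$ and a functor $\OO$ from $\mathcal T$ to rings, in one of two situations:
\begin{itemize}
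\item $\mathcal T=\mathbf F(\Lambda)$ consists of the finitely generated free modules over a possibly noncommutative ring $\Lambda$, and $\OO=\Z$;
\item $\mathcal T=\mathbf{Poly}$ consists of the rings $\Z[x_1,\dots,x_k]$, and $\OO(C)=C$.
\end{itemize}
An $\OO$-module is a covariant functor $G$ on $\mathcal T$ with a natural $\OO(X)$-module structure on $G(X)$. Let $X_k\in\mathcal T$ be free on $k$ generators. It is a retract of $X_{k+1}$. The $\OO$-modules $P_k(X)=\OO(X)\free{X^k}$ satisfy $\Hom(P_k,G)=G(X_k)$, so they are projective generators.

\begin{definition}
Let $c\in\Z$. A nonnegatively graded chain complex $G$ of $\OO$-modules has \emph{width $\le c$} if, for every $j$, we have $\Ext^j(G,Z)=0$ for all $\OO$-modules $Z$ such that $Z(X_k)=0$ for $0\le k\le j+c$.
\end{definition}

Width depends only on the quasi-isomorphism type of $G$.

\begin{lemma}\label{width}
Width has the following properties.
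\begin{enumerate}
\item $P_k$ has width $\le k$. A complex $G$ has width $\le c$ if and only if $G[1]$ has width $\le c-1$.
\item Complexes of width $\le c$ are closed under direct sums, cones and extensions. A complex has width $\le c$ if it has an exhaustive filtration $0=G^{(0)}\subseteq G^{(1)}\subseteq\cdots$ whose graded pieces do.
\item If every $G_j$ has width $\le j+c$, or if every $H_jG$ has width $\le j+c$, then $G$ has width $\le c$.
\item If $G$ has width $\le c$ and $c\ge0$, there is a quasi-isomorphism $Q\to G$ with $Q_j$ a direct sum of copies of $P_{j+c}$ for each $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. Part (2) follows from long exact sequences, since a filtered $G$ is quasi-isomorphic to the cone of an endomorphism of $\bigoplus G^{(w)}$. Part (3) follows from the spectral sequences with terms $\Ext^a(G_b,Z)$ and $\Ext^a(H_bG,Z)$ converging to $\Ext^{a+b}(G,Z)$.

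For (4), suppose we have built $Q_{<j}\to G$ with a cone $D$ that has no homology below degree $j$. Then $D$ has width $\le c$. Let $Z$ be the quotient of $H_jD$ by the images of all maps from $P_{j+c}$. It vanishes on $X_{j+c}$, hence on $X_k$ for $k\le j+c$. So $\Hom(H_jD,Z)=\Ext^j(D,Z)=0$, which forces $Z=0$. Therefore some sum $Q_j$ of copies of $P_{j+c}$ maps to the cycles in $D_j=G_j\oplus Q_{j-1}$ and surjects onto $H_jD$. The two components of this map extend the construction to degree $j$.
\end{proof}

We recall the cross effects of a functor $G$ from $\mathbf F(\Lambda)$ to abelian groups. Let $e_i$ be the idempotent of $V_1\oplus\cdots\oplus V_r$ that kills $V_i$ and fixes the other summands. Then $\cre_rG(V_1,\dots,V_r)=\bigcap_i\ker G(e_i)$. This is exact in $G$ and vanishes when some $V_i$ does, and
\[G(V_1\oplus\cdots\oplus V_r)=\bigoplus_{S\subseteq\{1,\dots,r\}}\cre_{|S|}G\big((V_i)_{i\in S}\big).\]
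The functor has \emph{degree $\le d$} if $\cre_{d+1}G=0$. In that case $\cre_dG$ is additive in each variable.

\begin{proposition}\label{polynomial}
A functor of degree $\le d$ on $\mathbf F(\Lambda)$ has width $\le d$.
\end{proposition}

The proof combines two familiar devices. One is evaluation on a bar construction, as in the proof of the Breen--Deligne theorem. The other is approximation of a functor by the homotopy orbits of its top cross effect, as in functor calculus \cite{jm}.

\begin{proof}
Let $\mathsf BV$ be the nerve of $V$, the simplicial module with $V^j$ in degree $j$. We claim that $V\mapsto G(\mathsf BV)$ has width $\le0$ for \emph{every} functor $G$. For $G=P_k$, the Eilenberg--Zilber theorem gives
\[P_k(\mathsf BV)=\Z\free{(\mathsf BV)^k}\simeq\Z\free{\mathsf BV}^{\otimes k},\]
where the right side is a tensor product of chain complexes. Its term of degree $j$ is a sum of copies of $\Z\free{V^j}=P_j(V)$, so it has width $\le0$. For general $G$, take a resolution by sums of the $P_k$, evaluate it on $\mathsf BV$, and filter by the degree in the resolution. Lemma \ref{width}(1) and (2) prove the claim.

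Now let $\Phi$ be additive in each of $d$ variables, and put $\Delta\Phi(V)=\Phi(V,\dots,V)$. The normalized multicomplex of $\Phi(\mathsf BV,\dots,\mathsf BV)$ is $\Delta\Phi(V)$ in multidegree $(1,\dots,1)$. So $\Delta\Phi(\mathsf BV)\simeq\Delta\Phi(V)[d]$ by Eilenberg--Zilber, and the claim shows that $\Delta\Phi$ has width $\le d$.

We prove the proposition by induction on $d$. A functor of degree $0$ is constant and is resolved by sums of $P_0$. For $G$ of degree $\le d$ with $d\ge1$, take $\Phi=\cre_dG$. The symmetric group $\Sigma_d$ acts on $\Delta\Phi(V)\subseteq G(V^d)$, and the sum $V^d\to V$ induces an invariant map $\Delta\Phi\to G$. With $W_\bullet$ a free $\Z[\Sigma_d]$-resolution of $\Z$, we obtain
\[\varphi:W_\bullet\otimes_{\Sigma_d}\Delta\Phi\to G.\]
The terms of the source are sums of copies of $\Delta\Phi$, so the source has width $\le d$. Moreover,
\[\cre_d(\Delta\Phi)(V_1,\dots,V_d)=\bigoplus_{\sigma\in\Sigma_d}\Phi(V_{\sigma(1)},\dots,V_{\sigma(d)}).\]
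The group permutes these summands simply transitively, and the summand $\sigma=1$ maps identically onto $\cre_dG$. Thus $\cre_d\varphi$ is a quasi-isomorphism, and the homology functors of the cone of $\varphi$ have degree $\le d-1$. By induction and Lemma \ref{width}(3), the cone has width $\le d-1$. As an extension of this cone by the source, $G$ has width $\le d$.
\end{proof}

We turn to rings. We shall filter the cotangent complex so that the graded pieces depend only on the additive group, in the spirit of the Harrison complex and of \cite{pirashvili}.

Let $TV=\bigoplus_{i\ge1}\Sym^iV$ be the free nonunital ring on an abelian group $V$. Let $R$ be a nonunital ring whose additive group is free, and let $R_+=\Z\oplus R$ be its unitalization. The bar resolution $m\mapsto T^{m+1}R$ gives a simplicial resolution of $R_+$ by the polynomial rings $\Sym(T^mR)$. Hence, for an $R_+$-module $W$, the simplicial group
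\[\mathsf L(R,W):\quad m\mapsto W\otimes T^mR\]
computes $W\otimes_{R_+}\LL_{R_+/\Z}$. Its faces $d_i$ for $0<i<m$ come from the monad structure of $T$, and $d_m$ comes from the multiplication $TR\to R$. The remaining face is
\begin{equation}\label{face}
d_0(w\otimes x_1\cdots x_r)=\sum_a\Big(\prod_{b\ne a}\bar x_b\Big)w\otimes x_a,
\end{equation}
where $\bar x\in R$ is the image of $x\in T^{m-1}R$. For a free abelian group $V$, put $\Psi(V)=\mathsf L(V,\Z)$, where $V$ has the zero multiplication and acts by zero on $\Z$.

\begin{lemma}\label{trivialalg}
The functor $H_j\Psi$ on $\mathbf F(\Z)$ has degree $\le j+1$.
\end{lemma}

\begin{proof}
The bar construction of the augmented ring $V_+$ is a simplicial ring $j\mapsto V_+^{\otimes j}$. Let $\mathfrak a_j(V)$ be its augmentation ideal. The cotangent complex turns tensor products of flat algebras into direct sums \cite[II.2.2]{illusie}. So the $j$ inclusions $V\to\mathfrak a_j(V)$ induce a quasi-isomorphism $\Psi(V)^j\to\mathsf L(\mathfrak a_j(V),\Z)$. A face or degeneracy carries each inclusion to another inclusion or to zero, by the same rule as in the nerve $\mathsf B\Psi(V)$. Therefore $\Psi(V)[1]$ is naturally quasi-isomorphic to the total complex of
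\[(j,m)\mapsto T^m\mathfrak a_j(V).\]

Fix $m$ and let $V=V_1\oplus\cdots\oplus V_r$. As a simplicial group, $\mathfrak a(V)=\bigoplus_{S\ne\emptyset}\mathfrak a_S$, where $\mathfrak a_S$ is spanned by the tensors involving exactly the $V_i$ with $i\in S$. It is zero in simplicial degrees below $|S|$. Decompose further:
\[T^m\mathfrak a(V)=\bigoplus_{\mathcal S}\cre_{|\mathcal S|}T^m\big((\mathfrak a_S)_{S\in\mathcal S}\big),\]
where $\mathcal S$ runs over sets of nonempty subsets of $\{1,\dots,r\}$. The idempotent $e_i$ acts on a summand by zero if $i\in\bigcup\mathcal S$ and by the identity otherwise. So the $r$th cross effect in $V$ is the sum over those $\mathcal S$ that cover $\{1,\dots,r\}$.

Each of these summands is the diagonal of a multisimplicial group that vanishes in multidegree $(j_S)$ unless $j_S\ge|S|$ for all $S$. By Eilenberg--Zilber, it has no homology below degree $\sum_{S\in\mathcal S}|S|\ge r$. This holds for every $m$, so $\cre_r\Psi[1]$ has no homology below degree $r$. Taking $r=j+2$ gives $\cre_{j+2}H_j\Psi=0$.
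\end{proof}

\begin{proposition}\label{omega}
The $\OO$-module $C\mapsto\Omega_{C/\Z}$ on $\mathbf{Poly}$ has width $\le1$.
\end{proposition}

\begin{proof}
View $C$ as a nonunital ring. Then $C_+\cong\Z\times C$ has $C$ as a localization, so $\mathsf L(C,C)$ is a natural resolution of $\Omega_{C/\Z}$.

Grade $T^mV$ by \emph{weight}, the number of factors from $V$. This splits $\Psi=\bigoplus_{w\ge1}\Psi_w$. In $\mathsf L(C,C)$, the faces $d_i$ with $0<i<m$ preserve the weight of $T^mC$. The face \eqref{face} preserves weight when $r=1$ and lowers it when $r>1$. The face $d_m$ preserves the weight of a monomial whose innermost factors all lie in $\Sym^1C$, and lowers the weight of any other monomial. The weight-preserving parts are exactly the faces of $C\otimes\Psi(C)$. So $\mathsf L(C,C)$ has a natural exhaustive increasing filtration with graded pieces $C\otimes\Psi_w(C)$.

By Lemma \ref{trivialalg}, Proposition \ref{polynomial} and Lemma \ref{width}(3), each $\Psi_w$ has width $\le1$ on $\mathbf F(\Z)$. Choose a quasi-isomorphism $Q^w\to\Psi_w$ with $Q^w_j(V)$ a sum of copies of $\Z\free{V^{j+1}}$. It extends naturally to every free abelian group, by taking the colimit over finitely generated subgroups. As $C$ is a free abelian group, $C\otimes Q^w(C)\to C\otimes\Psi_w(C)$ is a quasi-isomorphism. Its source is a sum of copies of $C\free{C^{j+1}}=P_{j+1}(C)$ in degree $j$. Thus every graded piece has width $\le1$, and Lemma \ref{width}(2) applies.
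\end{proof}

\begin{proof}[Proof of Theorem \ref{resolutions}]
The identity functor on $\mathbf F(\Z)$ and the functor $\Omega$ on $\mathbf{Poly}$ both have width $\le1$. Lemma \ref{width}(4) gives resolutions $Q$ and $Q'$ of the required shape. By Yoneda's lemma, their differentials and augmentations are given by elements of the values on the $X_k$. These elements define augmented complexes on all abelian groups and all rings. By passage to filtered colimits, they are resolutions on free objects with any number of generators.

For a ring $C$, let $C_\bullet\to C$ be the standard resolution by polynomial rings. Consider the natural maps
\[\LL_{C/\Z}=\Omega_{C_\bullet/\Z}\otimes_{C_\bullet}C\longleftarrow\operatorname{Tot}\big(Q'(C_\bullet)\otimes_{C_\bullet}C\big)\longrightarrow Q'(C).\]
The left map is a quasi-isomorphism because each $Q'(C_m)$ is a free resolution of the free module $\Omega_{C_m/\Z}$. The right map is one because $C_\bullet\to C$ is a homotopy equivalence of simplicial sets, so that $C\free{C_\bullet^{j+1}}$ resolves $C\free{C^{j+1}}$. The same argument with the standard free resolution of an abelian group $N$ shows that $Q(N)$ resolves $N$.
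\end{proof}

\section{Gerbes and Illusie's Exact Sequence}

We now carry Herr's deformation theory from $\tau_\infty$ to $\tau_n$.

\begin{restated}{deform}
For $n\ge3$, $\DDef(-,u,K)$ is a $\tau_n$-gerbe banded by $h_K$, with class $-c^2_n(u\smile\omega)$. Sequence \eqref{illusieseq} maps to the Leray sequence for $\tau_n$, bijectively on the first three groups and injectively on the fourth. The two sequences are isomorphic for $n\ge4$.
\end{restated}

\begin{proof}
By Theorem \ref{range} in degree zero, $\tau_n$ is subcanonical. An extension of $N$ by $K$ therefore represents an $h_K$-torsor over $N$, and the resulting functor from extensions to torsors is fully faithful. On isomorphism classes it is $c^1_n$, by \cite[Lemma 4.1]{herr} and pullback from $\tau_\infty$. It is thus an equivalence, and $\EExt^1_A(-,K)$ is a $\tau_n$-stack.

The same is true over $A'$. Restriction of scalars preserves fiber products and $n$-covers, so $\EExt^1_{A'}(-,K)$ is also a stack on $\Amod/M$. The presheaf $\Hom_A(J\otimes-,K)$ is represented by $\mathcal Hom_A(J,K)$ and is therefore a sheaf. Hence $\DDef(-,u,K)$, the fiber over $u$ of a map from a stack to a sheaf, is a stack. It is locally nonempty and locally connected already for $\tau_\infty$, with band $h_K$. So it is the pullback of Herr's gerbe, and its class is $-c^2_n(u\smile\omega)$ by \cite[Theorem 1.6]{herr}.

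Let $\pi_n$ be the morphism of topoi given by restriction of scalars. Pullback maps the Leray spectral sequence of $\pi_\infty$ to that of $\pi_n$. By \cite[Theorem 1.8]{herr}, we get a map from \eqref{illusieseq} to
\[0\to H^1_n(\Amod/M,h_K)\to H^1_n(A'\text{-mod}/M,h_K)\to (R^1\pi_{n*}h_K)(M)\to H^2_n(\Amod/M,h_K).\]
Theorem \ref{range} handles the first, second and fourth groups. It also shows that $R^1\pi_{n*}h_K$ is the $\tau_n$-sheafification of $\Ext^1_{A'}(-,K)$. The $\tau_\infty$-sheafification of that presheaf is $\Hom_A(J\otimes-,K)$, which is already a $\tau_n$-sheaf. This handles the third group.
\end{proof}

By $\EExt^p_A(-,K)$ we mean the presheaf of $p$-groupoids that the Dold--Kan correspondence assigns to the connective truncation of $\Hom_A(-,I^\bullet)[p]$. For $p=1$ it is the groupoid of extensions, and for $p=2$ it models $2$-extensions and butterflies.

\begin{proof}[Proof of Corollary \ref{higher}]
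Over $N$, the $i$th homotopy group of $\EExt^p_A(-,K)$ is $\Ext^{p-i}_A(N,K)$. The stackification is the trivial $p$-gerbe on the sheafification of $h_K$, whose $i$th homotopy group over $N$ is $H^{p-i}_n(\Amod/N,h_K)$. The map between them is $c_n^{p-i}$. So we have a stack exactly when $c^q_n$ is bijective for all $N$ and all $q\le p$. Apply Theorem \ref{range} and Theorem \ref{sharp}(1), which is proved below.
\end{proof}

\section{The Critical Degrees}

This section proves Theorems \ref{sharp} and \ref{twofails}. Throughout, $E=(Sets)$ and $n<\infty$. The failure of descent for $n=2$ can be seen by hand.

\begin{example}
Let $A=K=\mathbb F_2$ and $M=\mathbb F_2^3$, and fix a plane $H\subset M$. Put $f(x,y)=1$ if $x,y$ is a basis of $H$, and $f(x,y)=0$ otherwise. Define an operation on $K\times M$ by
\[(a,x)+(b,y)=(a+b+f(x,y),\,x+y).\]
On each plane of $M$, $f$ is an alternating bilinear form, so the operation gives an extension of vector spaces there. These extensions form a descent datum for the $2$-cover of $M$ by its planes. It is not effective, because associativity fails over $x,y,z$ when $x,y$ is a basis of $H$ and $z\notin H$.
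\end{example}

For the general case we compute $H^*_n$ by a chain complex. The maps $X\to M$ with $X$ free of rank $\le n$ generate $\tau_n$, and every $n$-cover of such an $X$ has a member with a section. By the comparison lemma \cite[III.4.1]{sga4}, $\tau_n$-sheaves on $\Amod/M$ are presheaves on the category of these maps, and sheafification is restriction. Let $M^{(n)}$ be the complex of free modules
\[M^{(n)}_q=\bigoplus_{X_0\to\cdots\to X_q\to M}X_0\qquad(X_i\text{ free of rank}\le n),\]
with the usual simplicial differential. The standard complex for presheaf cohomology gives
\begin{equation}\label{barformula}
H^p_n(\Amod/M,h_K)=H^p\Hom_A(M^{(n)},K)=\Ext^p_A(M^{(n)},K).
\end{equation}
Under this identification, $c_n^p$ is pullback along the augmentation $M^{(n)}\to M$.

For a vector space $V$ over a field $\kappa$, define the complex of flags
\[\Fl(V)_q=\bigoplus_{W_0\subsetneq\cdots\subsetneq W_q}W_0\qquad(W_i\subseteq V,\ \dim W_i\le n).\]
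It is the normalized chain complex of the poset of these subspaces with tautological coefficients. It is augmented to $V$ and \emph{vanishes in degrees $\ge n$}. A ring map $A\to\kappa$ and an $A$-linear map $M\to V$ induce a map of augmented complexes
\begin{equation}\label{toflags}
M^{(n)}\to\Fl(V).
\end{equation}
It takes $W_i$ to be the span of the image of $X_i$, and it is zero on a summand if two of the $W_i$ coincide.

\begin{proposition}\label{notsurj}
For $M=A^{n+1}$ and $K=\kappa=A/\mathfrak m$, the map $c_n^{n-1}$ is not surjective.
\end{proposition}

\begin{proof}
Put $V=M\otimes\kappa$, regarded as a complex in degree zero. By \eqref{barformula} and duality, it suffices to find a nonzero class in the kernel of $H_{n-1}(M^{(n)}\otimes\kappa)\to H_{n-1}(V)$.

Identify $M$ with the kernel of the sum $A^{n+2}\to A$. Let $\mathcal P$ be the poset of nonempty proper subsets $S\subset\{0,\dots,n+1\}$. The vectors of $M$ supported in $S$ form a free summand $M_S$ of rank $|S|-1\le n$. With $V_S=M_S\otimes\kappa$, we get maps of augmented complexes
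\[C_\bullet(\mathcal P;V_S)\to M^{(n)}\otimes\kappa\to\Fl(V).\]
The nonzero $V_S$ are pairwise distinct, so the composite identifies the normalization of $C_\bullet(\mathcal P;V_S)$ with a subcomplex of $\Fl(V)$. Since $\Fl(V)_n=0$, the composite is injective on $H_{n-1}$. Hence so is the first map.

Now use the exact sequence of coefficient systems $0\to V_S\to\kappa^S\to\kappa\to0$. The middle system is the sum of the projectives generated at the singletons. Its homology is $\kappa^{n+2}$, in degree zero. The nerve of $\mathcal P$ is an $n$-sphere. So the boundary map embeds $H_n(\mathcal P;\kappa)=\kappa$ in $H_{n-1}(\mathcal P;V_S)$. Its image dies in $H_{n-1}(V)\subseteq H_{n-1}(\mathcal P;\kappa^S)$, as required.
\end{proof}

To defeat injectivity, we make $\Fl(V)$ into a complex of free modules over a group ring. Fix $p\ge n$ and a prime $\ell>n$. Put
\[F=\Q(s),\qquad\kappa=\Q(t)\ \text{ with }t=s^\ell,\qquad\gamma_i=s+i\quad(1\le i\le p),\]
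and let $\Pi\subset F^\times$ be the group generated by the $\gamma_i$. It acts $\kappa$-linearly on $F$ by multiplication.

\begin{lemma}\label{freeaction}
The $\gamma_i$ are a basis of $\Pi\cong\Z^p$, and $\Ext^p_{\kappa[\Pi]}(\Fl(F),F)=0$.
\end{lemma}

\begin{proof}
A nontrivial monomial $\gamma$ in the $\gamma_i$ has a nonempty set of zeros and poles in $\mathbb C$, all on the negative real axis. It is therefore not invariant under $s\mapsto e^{2\pi i/\ell}s$, so $\gamma\notin\kappa$. Since $[F:\kappa]=\ell$ is prime, $\kappa[\gamma]=F$, and $\gamma$ preserves no nonzero proper subspace of $F$. As $n<\ell$, the group $\Pi$ permutes the nonzero summands of $\Fl(F)_q$ freely. So $\Fl(F)$ is a complex of free $\kappa[\Pi]$-modules in degrees $\le n-1<p$.
\end{proof}

Next we transfer this to modules over a commutative ring whose idempotents trivialize the action locally. Lemma \ref{torus} provides a locally compact, totally disconnected Hausdorff space $Y$ with a $\Pi$-torsor such that $H^p(\Pi,\kappa)\to H^p(Y,\kappa)$ is injective. A $\Pi$-module $W$ defines a locally constant sheaf $W_Y$. Put
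\[\Theta(W)=\Gamma_c(Y,W_Y),\qquad A=\Q\oplus\Theta(\kappa),\qquad M=K=\Theta(F).\]
Here $A$ is the $\Q$-algebra obtained by adjoining a unit to the compactly supported locally constant functions. The functor $\Theta$ is exact, being the filtered colimit of sections over the compact open sets $U\subseteq Y$, which are profinite.

If $e_U\in A$ is the characteristic function of $U$, then $\Spec e_UA=U$ and $e_U\Theta(W)=W_Y(U)$. So $Y$ is an open subscheme of $\Spec A$ with structure sheaf $\kappa_Y$. For a $\kappa[\Pi]$-module $W$, the quasicoherent sheaf of the $A$-module $\Theta(W)$ restricts on $Y$ to $W_Y$.

\begin{proposition}\label{notinj}
The image of $\Theta:\Ext^p_{\kappa[\Pi]}(F,F)\to\Ext^p_A(M,M)$ is nonzero and is killed by $c^p_n$.
\end{proposition}

\begin{proof}
For each $y\in Y$, evaluation $M\to(F_Y)_y$ gives a map \eqref{toflags} from $M^{(n)}$ to the stalk of $\Fl(F)_Y$ at $y$. Fix a chain $X_0\to\cdots\to X_q\to M$ and an element $x\in X_0$. The flag at $y$ is spanned by the values of finitely many sections of $F_Y$, so it is locally constant in $y$. Thus $x$ determines a section of $(\Fl(F)_q)_Y$. This section has compact support because the image of $x$ in $M$ does. We obtain a factorization of the augmentation through $A$-linear chain maps
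\[M^{(n)}\to\Theta(\Fl(F))\to\Theta(F)=M.\]
Every class in $\Ext^p_{\kappa[\Pi]}(F,F)$ dies on $\Fl(F)$ by Lemma \ref{freeaction}. Its image under $\Theta$ therefore dies on $M^{(n)}$, and is killed by $c_n^p$.

Let $\alpha$ generate $H^p(\Pi,\kappa)$. The restriction of $\Theta(\alpha\otimes\mathrm{id}_F)$ to $Y$ lies in $H^p(Y,\mathcal End\,F_Y)$. Its trace is $\ell$ times the image of $\alpha$ in $H^p(Y,\kappa)$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Propositions \ref{notsurj} and \ref{notinj} prove the statements about modules. Let $B=A\oplus M$ act on $K$ through $A$. Consider the functors
\[\sigma:\Amod/M\to\Aalg/B,\quad N\mapsto A\oplus N,\qquad\quad\rho:\Aalg/B\to\Amod/M,\quad C\mapsto\ker(C\to A).\]
Both preserve finite limits and $n$-covers for all $n\le\infty$, and $\rho\sigma=\mathrm{id}$. We have $d_K\circ\sigma=h_K$. Restriction of derivations gives a map $d_K\to h_K\circ\rho$ that becomes the identity after composing with $\sigma$. Hence the composite
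\[H^p_n(\Amod/M,h_K)\to H^p_n(\Aalg/B,d_K)\to H^p_n(\Aalg/B,h_K\circ\rho)\to H^p_n(\Amod/M,h_K)\]
is the identity. These maps commute with pullback from $\tau_\infty$, and $c_\infty$ is bijective on both sites. So $c_n^p$ for $M$ is a retract of $c^p_n$ for $B$. A retract of an injection or of a surjection is again one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twofails}]
The module $M=A^3$ is free, so it has exactly one deformation up to isomorphism. If $\DDef(-,u,K)$ were a $\tau_2$-stack, it would be a trivial $h_K$-gerbe. Its sections would then be classified by $H^1_2(\Amod/M,h_K)$, which is nonzero by Proposition \ref{notsurj}. This proves the first assertion.

For the second, take $n=p=2$ and $\ell=3$ in the construction above. Let $\Pi$ act on the dual numbers $\kappa[\epsilon]$ by the ring automorphisms
\[\gamma_1(a+\epsilon b)=a+\epsilon\Big(b+\frac{da}{dt}\Big),\qquad\gamma_2=\mathrm{id}.\]
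Put $A'=\Q\oplus\Theta(\kappa[\epsilon])$. Then $J=\Theta(\epsilon\kappa)$, and removing $\epsilon$ gives an isomorphism $u:J\otimes M\to M=K$.

Illusie's class is represented by the $2$-extension obtained by tensoring $0\to L'\to H'\to M\to0$ with $A$, where $H'$ is any flat $A'$-module surjecting onto $M$ \cite[\S4]{herr}. Choose an exact sequence $0\to L\to H\to F\to0$ with $H$ free over the skew group ring $\kappa[\epsilon]\rtimes\Pi$. The module $\Theta(H)$ is flat over $A'$, as it is the filtered union of the free $e_UA'$-modules $H_Y(U)$. Also, $\Theta$ commutes with reduction modulo $\epsilon$. So $u\smile\omega$ is the image under $\Theta$ of the $2$-extension of $\kappa[\Pi]$-modules
\[0\to F\to L/\epsilon L\to H/\epsilon H\to F\to0.\]
By Proposition \ref{notinj}, $c^2_2(u\smile\omega)=0$. The $\tau_2$-stackification of $\DDef(-,u,K)$ is the pullback of Herr's gerbe and has class $-c^2_2(u\smile\omega)$. It therefore has a global section.

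Suppose a deformation $M'$ exists. Since $u$ is an isomorphism, $M'$ restricts on $Y$ to a locally free $\kappa[\epsilon]_Y$-module lifting $F_Y$. Its determinant lifts the line bundle attached to the norm character $\chi=N_{F/\kappa}:\Pi\to\kappa^\times$. Let $\delta$ be the boundary map of
\[0\to\kappa\to\kappa[\epsilon]^\times\to\kappa^\times\to1.\]
Then $\delta\chi\in H^2(\Pi,\kappa)$ dies in $H^2(Y,\kappa)$, so $\delta\chi=0$. Thus $\chi$ lifts to a cocycle $z:\Pi\to\kappa[\epsilon]^\times$. Since $\gamma_2$ acts trivially, the equality $z(\gamma_1\gamma_2)=z(\gamma_2\gamma_1)$ says that $\gamma_1$ fixes $z(\gamma_2)$. This means $d\chi(\gamma_2)/dt=0$. But $\chi(\gamma_2)=N_{F/\kappa}(s+2)=t+8$, a contradiction.
\end{proof}

\appendix

\section{A Locally Profinite Torus}

The space and the argument in this appendix are Aoki's \cite[\S2]{aoki}. He writes them for $\mathbb F_2$ and notes that other coefficients work. We include the version we need.

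\begin{lemma}\label{torus}
For each $p\ge1$ there is a locally compact, totally disconnected Hausdorff space $Y$ with a $\Z^p$-torsor such that $H^p(\Z^p,\kappa)\to H^p(Y,\kappa)$ is injective for every field $\kappa$.
\end{lemma}

\begin{proof}
For $1\le m\le2p$, let $S_m$ be a discrete set of cardinality $\aleph_m$, with one-point compactification $S_m^+$. Choose $f_m:S_m\to\{0,1\}$ with both fibers of cardinality $\aleph_m$. The space
\[Y_i=(S_{2i-1}^+\times S_{2i}^+)\setminus\{(\infty,\infty)\}\]
is covered by $S_{2i-1}\times S_{2i}^+$ and $S_{2i-1}^+\times S_{2i}$. The function $f_{2i-1}f_{2i}$ on their intersection defines a $\Z$-torsor. Take $Y=\prod Y_i$ with the product torsor.

A product of these open sets and their intersections is a disjoint union of profinite sets, so it has no higher cohomology. The $p$-fold \v Cech multicomplex therefore computes $H^*(Y,\kappa)$. Its top term consists of all functions on $\prod S_m$. The generator of $H^p(\Z^p,\kappa)$ is the cup product of the coordinate classes, and it maps to $\pm f_1\cdots f_{2p}$. A coboundary is a sum $g_1+\cdots+g_{2p}$ in which $g_m$ is \emph{almost constant} in the $m$th variable: whenever the other variables are fixed, it is constant outside a finite set.

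We show by induction on $r$ that $f_1\cdots f_r$ is not such a sum $g_1+\cdots+g_r$ on $\prod_{m\le r}S_m$. For $r=0$ this says $1\ne0$. Suppose it is such a sum for some $r>0$. The set $\prod_{m<r}S_m$ is smaller than $S_r$, so the union of all the finite exceptional sets of $g_r$ is smaller than $S_r$. Choose $a,b\in S_r$ outside this union with $f_r(a)=1$ and $f_r(b)=0$. Evaluate the last variable at $a$ and at $b$, and subtract. This removes $g_r$ and writes $f_1\cdots f_{r-1}$ as a sum of the same kind, which is impossible.
\end{proof}

\section{Matrix Monoids}\label{monoids}

We record the stable range announced in the introduction. Here $HH$ denotes Hochschild homology of rings and of categories.

\begin{corollary}
Let $\Lambda$ be a possibly noncommutative ring. Let $D$ be a functor from $\mathbf F(\Lambda)^{op}\times\mathbf F(\Lambda)$ to abelian groups, of degree $\le d$ in the second variable. Then
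\[HH_i\big(\Z\free{M_n(\Lambda)};D(\Lambda^n,\Lambda^n)\big)\to HH_i(\mathbf F(\Lambda);D)\]
is bijective for $n\ge i+d+1$ and surjective for $n\ge i+d$.
\end{corollary}

\begin{proof}
The cone of the map of Hochschild complexes is an exact functor of $D$ that commutes with direct sums. We must show that it has no homology in degrees $\le n-d$. The bar resolution in the first variable reduces us to $D=D'\boxtimes G$, where $D'=\Z\free{\Hom(-,X)}$ and $G$ has degree $\le d$. By Proposition \ref{polynomial} and Lemma \ref{width}(4), $G$ has a resolution by sums of copies of $P_{j+d}$ in degree $j$. So it suffices to show that the cone is acyclic for $D'\boxtimes P_k$ with $k\le n$. For $k=n$, both Hochschild complexes are bar resolutions of $D'(\Lambda^n)$. For $k<n$, the functor $P_k$ is a retract of $P_n$.
\end{proof}

\end{document}
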